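\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[english]{babel}
\DeclareMathOperator{\per}{per}

\begin{document}

\begin{frontmatter}

\title{Statistical Gauge Theory of Structural Glasses Beyond the Mean Field: Four Equilibrium Scenarios and the Frustration Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the equilibrium behavior of the lattice gas of oriented defect lines on which Son and Vasin base their gauge theory of structural glasses. The interaction is taken in the van der Waals limit, while the fluctuations of the lines are controlled by rigorous inequalities. At large but finite coordination number $\nu$ there are four scenarios. They are selected by the parameter $\lambda=M\ln\nu/\varepsilon$, where $M$ is the ordering energy and $\varepsilon$ is the core energy, and not by the previously proposed $M\nu/4\varepsilon$. We prove that a frustrated phase occupies a window of temperatures when $\lambda>1$, and that it appears through a first-order transition when $\lambda$ exceeds an explicit threshold. The window ends at $T_{up}\simeq M$, lower than the earlier estimate by a factor $\nu/4$. For a single shell of neighbors we also obtain a non-asymptotic criterion, which applies already at $\nu=48$.
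\end{abstract}

\begin{keyword}
Gauge theory, topological defects, glass-forming ability, first-order transition, permanents
\end{keyword}

\end{frontmatter}

\section{Introduction}
\subsection{Problem formulation}

Why some melts vitrify easily and others do not is a basic open question in the physics of glasses. Thermodynamic approaches connect vitrification with the loss of configurational entropy \cite{AG,KTW}. A structural approach regards a glass as a locally ordered medium threaded by topological defect lines \cite{Rivier,Nelson}. It has led to gauge models of the glass transition \cite{Vasin} and remains active \cite{BFK}; a recent example is the phenomenological two-field functional of Ref.~\cite{GHA}.

Son and Vasin \cite{SV} gave this approach a microscopic form. They start from a lattice gas of oriented, non-intersecting lines with core energy $\varepsilon$, coordination number $\nu$ and an attraction of strength $M$ between parallel segments. After expanding the link weights to second order in the interaction field $\varphi$ and neglecting all fluctuations, they obtain the potential
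\begin{equation}
F=a\psi^2+b\varphi^2-\ln\left(1+\psi^2+\psi^2\varphi^2\right),\qquad a=\frac{e^{\varepsilon/T}}{\nu},\quad b=\frac TM .
\label{eq:SV}
\end{equation}
It has a defect-free phase I, a phase II of disordered lines, and a frustrated phase III of oriented lines. They list three scenarios. Good glass formers are identified with the third, in which III appears directly from I through a first-order transition, and this scenario is associated with the inequality
\begin{equation}
M\nu/4\varepsilon>e .
\label{eq:SVcrit}
\end{equation}
Their upper temperature for phase III is the larger root of $M\nu/4T=e^{\varepsilon/T}$, which is close to $M\nu/4$ for large $\nu$.

Neither approximation is controlled. The field is not small at a first-order transition, and the lines fluctuate however long the range of the attraction is. It has therefore remained unknown whether the lattice model itself orders on heating, and for which parameters.

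This article answers these questions in the van der Waals limit of long interaction range. We prove that:
\begin{enumerate}
\item At every $\nu$ the free energy is the minimum of an exact potential for $\varphi$, and $T\varphi$ is proportional to the coarse-grained density of uncompensated defects.
\item At large finite $\nu$ the behavior is governed by $\lambda=M\ln\nu/\varepsilon$. There are four scenarios, one of which is absent from Ref.~\cite{SV}. In two of them the frustrated phase appears through a sharp transition with latent heat.
\item The frustrated phase ends at $T_{up}=M(1+o(1))$. For a star of neighbors with tapered weights, the order parameter is exactly zero outside the window.
\item For a single shell of neighbors, the condition $2.55\,\varepsilon/\ln\nu\le M<2\varepsilon/3$ guarantees a discontinuous transition from I to III, with no further assumption on $\nu$.
\end{enumerate}

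\subsection{Theoretical framework}

A configuration of non-intersecting oriented loops is a permutation of the lattice sites. Without the attraction, its partition function is a permanent, $\per K=\sum_\pi\prod_rK(r,\pi(r))$. Fyodorov and Muirhead \cite{FM} applied the Gaussian representation of permanents to such models. Klippel, Taggi and Wu \cite{KTWu} proved long-range order for a class of reflection positive weights, and its absence when fixed points carry more than half of the weight. Fully packed dimer models have been solved in the limits of long bonds \cite{Fed} and of high multiplicity \cite{KW}. These works do not treat the attraction between parallel lines that produces phase III.

We use three known results.

\noindent\textbf{Wick's formula.} Let $X,Y$ be matrices of the same shape and $g$ a standard complex Gaussian vector. Then $\per(XY^*)=\langle\prod_r(Xg)_r\overline{(Yg)_r}\rangle$. The Cauchy--Schwarz inequality gives the Marcus--Newman inequality \cite{MN}
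\begin{equation}
|\per (XY^*)|^2\le\per (XX^*)\,\per (YY^*).
\label{eq:MN}
\end{equation}

\noindent\textbf{The Schrijver--Gurvits inequality} \cite{Sch,Gur}. If $K$ has nonnegative entries and $q$ is a doubly stochastic matrix that vanishes wherever $K$ does, then
\begin{equation}
\ln\per K\ge\sum_{r,r'}\left[q_{rr'}\ln\frac{K_{rr'}}{q_{rr'}}+(1-q_{rr'})\ln(1-q_{rr'})\right].
\label{eq:SG}
\end{equation}

\noindent\textbf{The Heilmann--Lieb inequality} \cite{HL}. Let $\Xi$ be the monomer--dimer partition function of a bipartite graph with positive weights, and let subscripts denote deleted vertices. For $r,r'$ in opposite classes,
\begin{equation}
\Xi\,\Xi_{r,r'}\ge\Xi_r\,\Xi_{r'} .
\label{eq:HL}
\end{equation}

Section~\ref{sec:model} defines the model and derives the exact potential. Section~\ref{sec:bounds} bounds the fluctuations of the lines. Section~\ref{sec:scen} locates the frustration window and classifies the scenarios. Section~\ref{sec:obs} relates the results to observables and to the earlier criterion, and Section~\ref{sec:concl} summarizes the findings and their limits.

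\section{Canonical Ensemble and Exact Potential}\label{sec:model}
\subsection{Model formulation}

We consider one defect type on a periodic cubic lattice of $N=L^3$ sites, with $L\to\infty$ through powers of two. The local star is a finite, centrally symmetric set of nonzero lattice vectors $d$ with weights $0<w_d=w_{-d}\le1$. The model of Ref.~\cite{SV} has $w_d=1$. We choose the unit of length so that $\max|d|=1$, and assume isotropy:
\[
\nu=\sum_dw_d>1,\qquad \frac1\nu\sum_dw_d\,d_id_k=\sigma^2\delta_{ik}.
\]
A configuration is a permutation $\pi$ of the sites for which $\alpha(r)=\pi(r)-r$ is either zero or a vector of the star. In the second case there is a link, which carries the factor $w_{\alpha(r)}$. With $n$ the number of links, the Hamiltonian is
\begin{equation}
H=\varepsilon n-\frac12\sum_{r,r'}\mathcal M(r-r')\,\alpha(r)\cdot\alpha(r'),\qquad \mathcal M=J\left(1-\ell^2\Delta\right)^{-1}.
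\label{eq:H}
\end{equation}
Here $\Delta$ is the nearest-neighbor Laplacian, so $\mathcal M$ is the Klein--Gordon kernel of Ref.~\cite{SV} with a range of $\ell$ lattice spacings.

Since $\mathcal M\le J$ as an operator, $H\ge(\varepsilon-J/2)n$. Equality holds when all sites carry the same longest vector. The defect-free state is therefore the unique ground state if and only if
\begin{equation}
J<2\varepsilon ,
\label{eq:stab}
\end{equation}
which we assume throughout, together with $J>0$. We write
\begin{gather*}
z=e^{-\varepsilon/T},\quad u=\ln (z\nu),\quad T_c=\frac{\varepsilon}{\ln\nu},\quad M=\sigma^2J,\\
y=\frac{\sigma^2|\varphi|^2}{2},\qquad V_\nu(\varphi)=\ln\Big(\frac1\nu\sum_dw_de^{\varphi\cdot d}\Big).
\end{gather*}
Thus $u<0$ means $T<T_c$, and $0\le V_\nu\le|\varphi|$.

Lines in a uniform field $\varphi$, without attraction, are described by the matrix
\[
K_\varphi(r,r)=1,\qquad K_\varphi(r,r+d)=zw_de^{\varphi\cdot d}.
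\]
The function $p_L(u,\varphi)=N^{-1}\ln\per K_\varphi$ is convex, and it is even in $\varphi$ because $K_{-\varphi}=K_\varphi^{\mathsf T}$. Also $0\le\partial_up_L\le1$ and $|\nabla_\varphi p_L|\le1$.

\subsection{The van der Waals limit}

We show that $p=\lim_Lp_L$ exists and that the partition function $Z$ of (\ref{eq:H}) satisfies, after the limit $L\to\infty$ (upper or lower),
\begin{equation}
\frac{\ln Z}{N}=P+O\left(\ell^{-2/3}\ln\ell\right),\qquad P=\max_\varphi\left[p(u,\varphi)-\frac{T|\varphi|^2}{2J}\right].
\label{eq:vdW}
\end{equation}
The scheme is that of Lebowitz and Penrose \cite{LP}. The extra difficulty is that lines cannot end, so the system cannot simply be cut into cubes. We overcome it with an argument of Csikv\'ari \cite{Csi}. In this subsection, constants $C$ may depend on the star, on $T,\varepsilon,J$ and on a bound for the fields.

Regard $K_\varphi$ as a weighted bipartite graph whose vertices are the rows and the columns. Let $\Xi$ be the sum over all its matchings, with weight $\theta\le1$ for each unmatched vertex. The probability $m=\theta\,\Xi_r/\Xi$ that a vertex is unmatched is the same for all vertices, by translation invariance and because unmatched rows and columns are equal in number. The edge from row $r$ to column $r$ has weight one, so by (\ref{eq:HL}) it is occupied with probability at least $m^2/\theta^2$. Hence $m\le\theta$. Integrating $\theta\,\partial_\theta\ln\Xi=2Nm$ from $\theta=0$ gives
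\begin{equation}
p_L\le N^{-1}\ln\Xi\le p_L+2\theta .
\label{eq:mono}
\end{equation}

Divide the lattice into cubes $\Omega$ of $R^3$ sites, with $R$ a power of two, and take $\theta=1/R$. Let $\exp[R^3f_R(\varphi)]$ be the sum over matchings inside one cube. Allow each cube its own field $\varphi_\Omega$, acting on the links that start in it. Deleting the links that leave their cube turns any matching into a family of matchings inside the cubes. Only $O(R^2)$ rows per cube can be affected, each has boundedly many choices, and each deletion reduces the weight by a factor of at most $C/\theta^2$. Therefore
\begin{equation}
\ln\Xi\le\sum_\Omega\left[R^3f_R(\varphi_\Omega)+CR^2\ln R\right].
\label{eq:cut}
\end{equation}
In a uniform field we also have $\ln\Xi\ge Nf_R$. With (\ref{eq:mono}), this gives $|p_L-f_R|\le CR^{-1}\ln R$ for all large $L$. Thus $p$ exists, and (\ref{eq:cut}) holds with $p$ in place of $f_R$. It holds in particular for the sum over perfect matchings.

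Now include the attraction. Keeping only the zero mode of $\mathcal M$ and writing $\bar\alpha=N^{-1}\sum_r\alpha(r)$, we have for every $\varphi$
\[
\frac{(\alpha,\mathcal M\alpha)}{2T}\ge\frac{NJ|\bar\alpha|^2}{2T}\ge N\left(\varphi\cdot\bar\alpha-\frac{T|\varphi|^2}{2J}\right).
\]
This proves the lower bound in (\ref{eq:vdW}).

For the upper bound, let $\Pi$ be the projector that averages over each cube. Removing the bonds between cubes lowers $-\Delta$, and the Laplacian of a cube has the gap $4\sin^2(\pi/2R)\ge4/R^2$. Hence $\mathcal M\le J\Pi+JR^2/4\ell^2$. Let $\bar\alpha_\Omega$ be the average of $\alpha$ over $\Omega$ and set
\begin{equation}
\varphi_\Omega=\frac{J\bar\alpha_\Omega}{T},\qquad\text{so that}\qquad \frac{J|\bar\alpha_\Omega|^2}{2T}=\varphi_\Omega\cdot\bar\alpha_\Omega-\frac{T|\varphi_\Omega|^2}{2J}.
\label{eq:block}
\end{equation}
By (\ref{eq:cut}), the configurations with prescribed $\{\varphi_\Omega\}$ have total weight at most
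\begin{equation}
\exp\left\{R^3\sum_\Omega\left[p(u,\varphi_\Omega)-\frac{T|\varphi_\Omega|^2}{2J}\right]+CN\left(\frac{\ln R}{R}+\frac{R^2}{\ell^2}\right)\right\}.
\label{eq:prescribed}
\end{equation}
Each $\varphi_\Omega$ takes at most $CR^9$ values. Summing over them with $R$ of order $\ell^{2/3}$ completes the proof of (\ref{eq:vdW}).

\subsection{Physical interpretation of the field}

We call $\varphi$ an \emph{equilibrium field} if it maximizes
\begin{equation}
W(\varphi)=p(u,\varphi)-p(u,0)-\frac TM\,y .
\label{eq:W}
\end{equation}
Since $W(0)=0$ and $W\le|\varphi|-T|\varphi|^2/2J$, every equilibrium field has $|\varphi|\le2J/T$.

Suppose that in a fixed fraction of the cubes $\varphi_\Omega$ lies at least a fixed distance from all equilibrium fields. Then the exponent in (\ref{eq:prescribed}) is lowered by a fixed multiple of $N$, so for large $\ell$ this event has exponentially small probability. Thus $T\varphi/J$ is the actual density of uncompensated defects in almost every cube.

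By convexity in $u$, the limiting density of links $\rho=\langle n\rangle/N$ lies between the extreme one-sided derivatives $\partial_up$ at the equilibrium fields.

\section{Fluctuations of the Defect Lines}\label{sec:bounds}

The function $p$ contains all fluctuations of the lines and is not known in closed form. Three bounds on it will suffice.

\medskip\noindent\textbf{Bound 1 (dilute lines).} For every star,
\begin{gather}
p(u,\varphi)-p(u,0)\le\max\{0,\,u+V_\nu(\varphi)\},\label{eq:b1}\\
p(u,0)\le\nu^{-1}\left[-\ln(1-e^u)-e^u\right]\qquad(u<0).\label{eq:b1b}
\end{gather}

Both follow from the usual energy--entropy counting of loops (compare Ref.~\cite{KTWu}). The weight of a loop depends on $\varphi$ only if the loop winds around the system, which takes a number of links of order $L$ or more. The loops of $k$ links have total weight at most $Ne^{k(u+V_\nu)}$. If $u+V_\nu<0$, the total weight of the winding loops therefore tends to zero. Dropping the exclusion constraints that involve them gives $\per K_\varphi\le e^{o(1)}\per K_0$. If $u+V_\nu\ge0$, lower $u$ to just below $-V_\nu$ and use $0\le\partial_up\le1$. This proves (\ref{eq:b1}).

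At $\varphi=0$, the loops of $k\ge2$ links have total weight at most $Nz^k\nu^{k-1}/k$, because the last link is determined by the others. Dropping all exclusion constraints gives (\ref{eq:b1b}).

Two consequences will be used below. First, $|\varphi|-J/2T\le T|\varphi|^2/2J$, so (\ref{eq:b1}) shows that zero is the only equilibrium field when $u<-J/2T$, that is, for
\begin{equation}
T<T_0=\frac{\varepsilon-J/2}{\ln\nu}.
\label{eq:T0}
\end{equation}
Second, \emph{any onset of order below $T_c$ is discontinuous}. Indeed, by (\ref{eq:b1}) a nonzero equilibrium field has $|\varphi|\ge V_\nu>-u$. If $T_1=\inf\{T:\max W>0\}$ is below $T_c$, continuity of $W$ shows that at $T_1$ the field $\varphi=0$ coexists with a field of size at least $\varepsilon/T_1-\ln\nu>0$.

\medskip\noindent\textbf{Bound 2 (all densities).} Define
\[
G(v)=v-1+e^{-v}\quad(v\ge0),\qquad G(v)=0\quad(v\le0).
\]
Let $B$ be a translation-invariant matrix with row sums $e^v$ and entries in $[0,\kappa^2e^v]$. Then
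\begin{equation}
N^{-1}\ln\per(I+B)\le G(v)+\delta,\qquad \delta=\ln(1+\kappa)+\kappa\ln(1+1/\kappa).
\label{eq:b2}
\end{equation}
If $B$ has zero diagonal, the left side is also at least $G(v)$.

The lower bound is trivial for $v\le0$. For $v>0$, put $s=1-e^{-v}$ and apply (\ref{eq:SG}) with $q=(1-s)I+se^{-v}B$. In each row the diagonal entry contributes $(1-s)v+s\ln s$. Since $(1-x)\ln(1-x)\ge-x$, the other entries contribute at least $s(v-\ln s)-s$. The sum is $G(v)$.

For the upper bound, expand $\per(I+B)$ as the sum of the permanents of all principal submatrices of $B$. The matrix $B$ is diagonal in the Fourier basis, with eigenvalues $\hat B(k)$. Hence $B=XY^*$ with $XX^*=YY^*=|B|$, where $|B|$ has the eigenvalues $|\hat B(k)|$. Applying (\ref{eq:MN}) and Wick's formula to each submatrix gives
\[
\per(I+B)\le\Big\langle\prod_r\left(1+|\xi_r|^2\right)\Big\rangle ,
\]
where $\xi$ is a complex Gaussian field with covariance $|B|$.

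Take $v'=\max(v,0)+\ln(1+\kappa)$ and use the tangent inequality $\ln(1+x)\le G(v')+e^{-v'}x$. With $x_k=e^{-v}|\hat B(k)|\le1$, the Gaussian integral yields
\begin{align*}
N^{-1}\ln\per(I+B)&\le G(v')-\frac1N\sum_k\ln\Big(1-\frac{x_k}{1+\kappa}\Big)\\
&\le G(v)+\ln(1+\kappa)+\ln\Big(1+\frac1\kappa\Big)\frac1N\sum_kx_k .
\end{align*}
The second line uses $G'\le1$ and convexity in $x_k$. Parseval's identity gives $N^{-1}\sum_kx_k^2\le\kappa^2$, and (\ref{eq:b2}) follows.

For $B=K_\varphi-I$ we can take $\kappa^2=e^{|\varphi|}/\nu$. Uniformly in $u$ and in bounded $\varphi$, therefore,
\begin{equation}
0\le p(u,\varphi)-G\big(u+V_\nu(\varphi)\big)\le\delta=O\left(\nu^{-1/2}\ln\nu\right).
\label{eq:sandwich}
\end{equation}
Since $p$ is convex and $G''\le1$, difference quotients with step $\sqrt{2\delta}$ show that both one-sided derivatives obey
\begin{equation}
\left|\partial_up-G'(u+V_\nu)\right|\le\sqrt{2\delta}.
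\label{eq:density}
\end{equation}

Note that $-G(u+V_\nu)$ is the minimum over $\psi$ of $a\psi^2-\ln(1+\psi^2e^{V_\nu})$. The potential (\ref{eq:SV}) results from replacing $e^{V_\nu}$ by $1+y$. Its $\varphi^2$ is our $y$, and its $M$ is our $M$.

\medskip\noindent\textbf{Bound 3 (weak fields).} The additive error in (\ref{eq:sandwich}) cannot distinguish a weak field from zero. To do so we need an error proportional to $|\varphi|^2$. We obtain it for \emph{tapered stars}
\[
w_d=\frac{|\mathcal B\cap(\mathcal B+d)|}{|\mathcal B|},\qquad \nu=|\mathcal B|-1,
\]
where $\mathcal B=-\mathcal B$ is a finite set of lattice vectors of maximal length $1/2$. For such a star, at every temperature and for $|\varphi|\le1$,
\begin{equation}
p(u,\varphi)-p(u,0)\le G'(u)\,y+C\left(|\varphi|^2+\nu^{-1/4}\ln\nu\right)|\varphi|^2,
\label{eq:b3}
\end{equation}
with an absolute constant $C$.

The idea is to split each link into two halves, so that (\ref{eq:MN}) removes the term linear in $\varphi$. The resulting hyperbolic cosine is analogous to that in the McBryan--Spencer bound for rotators \cite{MS}. Put $U_\varphi(r,r+b)=|\mathcal B|^{-1/2}e^{\varphi\cdot b}$ for $b\in\mathcal B$, and form the $N\times2N$ matrix $X_\varphi=(\sqrt{1-z}\,I,\ \sqrt z\,U_\varphi)$. Then $K_\varphi=X_\varphi X_{-\varphi}^{\mathsf T}$, whereas
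\[
X_\varphi X_\varphi^{\mathsf T}(r,r+d)=(1-z)\delta_{d,0}+\frac{z}{|\mathcal B|}\sum_{b-b'=d}e^{\varphi\cdot(b+b')}.
\]
The map $(b,b')\to(-b',-b)$ preserves $b-b'$ and reverses $b+b'$. The exponential may therefore be replaced by a hyperbolic cosine, and the matrix is the same for $\varphi$ and $-\varphi$.

Let $\omega=\varphi/|\varphi|$ and define
\[
\tilde K_t(r,r+d)=(1-z)\delta_{d,0}+\frac{z}{|\mathcal B|}\sum_{b-b'=d}e^{t\,[\omega\cdot(b+b')]^2/2},\qquad \Phi(t)=\frac{\ln\per\tilde K_t}{N}.
\]
By (\ref{eq:MN}) and $\cosh x\le e^{x^2/2}$,
\begin{equation}
p_L(u,\varphi)\le\Phi(|\varphi|^2),\qquad p_L(u,0)=\Phi(0).
\label{eq:Phi}
\end{equation}
The function $\Phi$ is convex, being the logarithm of a positive sum of exponentials.

For $0\le t\le1$, the entries of $\tilde K_t-I$ lie in $[0,ze^{1/2}]$. The substitution $b'\to-b'$ shows that its row sum is
\[
e^v=z\sum_{d\neq0}w_de^{t(\omega\cdot d)^2/2},\qquad\text{so that}\qquad u\le v\le u+\sigma^2\left(e^{t/2}-1\right).
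\]
Apply (\ref{eq:b2}) with $\kappa^2=e^{1/2}/\nu$, and use $\Phi(0)\ge G(u)$. This gives
\[
\Phi(t)-\Phi(0)\le\tfrac12\sigma^2G'(u)\,t+Ct^2+C\nu^{-1/2}\ln\nu .
\]
Finally take $t=\max\{|\varphi|^2,\nu^{-1/4}\}$. By convexity, $\Phi(|\varphi|^2)-\Phi(0)$ is at most $|\varphi|^2/t$ times the right side. Together with (\ref{eq:Phi}), this proves (\ref{eq:b3}).

\section{Equilibrium Scenarios}\label{sec:scen}
\subsection{The ordering function}

We consider the three families of stars in Table~\ref{tab:stars}. In each, $\nu\to\infty$ as the lattice spacing becomes small compared with the star. The shell and the ball consist of all lattice vectors in the corresponding region, with $w_d=1$; the relative thickness of the shell tends to zero slowly. For the tapered ball, $\mathcal B$ consists of the lattice vectors in a ball of radius $1/2$.

\begin{table}[h]
\centering
\caption{Limiting characteristics of the stars; $h(x)=3(x\cosh x-\sinh x)/x^3$.}
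\label{tab:stars}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Star} & $e^{V}$ & $\sigma^2$ & $c$\\
\hline
Shell & $\sinh|\varphi|/|\varphi|$ & $1/3$ & $2/5$\\
Ball & $h(|\varphi|)$ & $1/5$ & $2/7$\\
Tapered ball & $h(|\varphi|/2)^2$ & $1/10$ & $1/7$\\
\hline
\end{tabular}
\end{table}

In each case $V_\nu(\varphi)=V(y)+o(1)$, uniformly for bounded $\varphi$. The product formula for Bessel functions gives
\begin{equation}
e^{V(y)}=\prod_j(1+a_jy),\qquad a_1\ge a_2\ge\dots\ge0,\quad\sum_ja_j=1,\quad c=\sum_ja_j^2 .
\label{eq:prod}
\end{equation}
The constant $c$ is read off from $V=y-cy^2/2+O(y^3)$. By (\ref{eq:sandwich}), uniformly in $T$ and in bounded $\varphi$,
\begin{equation}
W=y\left[Q(u,y)-\frac TM\right]+o(1),\qquad Q(u,y)=\frac{G(u+V(y))-G(u)}{y},
\label{eq:Wlim}
\end{equation}
where $Q(u,0)=G'(u)$. We define the ordering function
\[
\chi(u)=\max_{y\ge0}Q(u,y).
\]

Write $Q=(V/y)\int_0^1G'(u+sV)\,ds$. This shows that $Q$ is Lipschitz in $u$, continuous in $y$ uniformly in $u$, and strictly increasing in $u$ wherever it is positive. Moreover $Q<V/y\le1$, the ratio $V/y$ tends to zero at infinity, and $Q=0$ unless $V>-u$. Since also $\chi\ge G'$, the function $\chi$ is continuous and increases strictly from $0$ to $1$.

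The order of the transition depends on where the maximum is attained. We claim that
\begin{equation}
\begin{aligned}
G'(u)\ge\frac1{1+c}&\quad\Longrightarrow\quad y=0\text{ is the only maximizer of }Q,\\
G'(u)<\frac1{1+c}&\quad\Longrightarrow\quad \chi(u)>Q(u,0).
\end{aligned}
\label{eq:tri}
\end{equation}
For $u\le0$ this is clear, because $Q(u,0)=0$. For $u>0$, direct substitution gives
\[
y\left[Q(u,0)-Q(u,y)\right]=G'(u)\,(y-V)-\left[1-G'(u)\right]G(V).
\]
The ratio $(y-V)/G(V)$ tends to $c$ as $y\to0$, which proves the second line of (\ref{eq:tri}).

For the first line it suffices to show that $y-V>c\,G(V)$ for all $y>0$. From (\ref{eq:prod}), $1-V'=\sum_ja_j^2y/(1+a_jy)\ge cy/(1+a_1y)$. Since $0\le a_1-c\le a_1-a_1^2\le1/4$, we obtain
\[
\frac{1-V'}{V'}\ge\frac{cy}{1+(a_1-c)y}>\frac{cy}{1+y/2}>c\left(1-e^{-y}\right)\ge c\,G'(V).
\]
The third inequality is equivalent to $\tanh(y/2)<y/2$. Multiplying by $V'$ and integrating proves the claim.

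\subsection{The frustration window}

Fix $\lambda=M/T_c=M\ln\nu/\varepsilon$, and let $T(u)=\varepsilon/(\ln\nu-u)$. For $\lambda>1$ define $u_1$ by
\begin{equation}
\chi(u_1)=1/\lambda .
\label{eq:u1}
\end{equation}
For every small $\eta>0$ and all sufficiently large $\nu$, the following four statements hold. Positive constants denoted by $c_0$ do not depend on $\nu$ or $T$.
\begin{enumerate}
\item[(A)] If $\lambda>1$ and $T(u_1+\eta)\le T\le(1-\eta)M$, every equilibrium field has $|\varphi|\ge c_0$.
\item[(B)] Suppose that $\lambda<1$, or that $\lambda>1$ and either $T\le T(u_1-\eta)$ or $T\ge(1+\eta)M$. Then the equilibrium fields are $o(1)$, uniformly in $T$. For the tapered ball, the only equilibrium field is $\varphi=0$.
\item[(C)] If $\lambda>1+c$, there is a temperature $T_1=T(u_1+o(1))$ such that the conclusion of (B) holds for all $T<T_1$, and that of (A) for $T_1<T\le(1-\eta)M$. At $T_1$ there is a latent heat of at least $c_0\varepsilon$ per site.
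\item[(D)] If $1<\lambda\le1+c$, the equilibrium fields for $|u-u_1|\le\eta$ tend to zero as $\nu\to\infty$ and then $\eta\to0$. For every $\lambda>1$, the same is true for $|T/M-1|\le\eta$.
\end{enumerate}

To prove them, note that $J/\varepsilon\to0$, so $T_0=(1-o(1))T_c$. By (\ref{eq:T0}) we need only consider $T/M\ge1/\lambda-o(1)$. There the equilibrium fields lie in a fixed ball, to which we restrict $\varphi$, and (\ref{eq:Wlim}) applies.

\medskip\noindent\textbf{Inside the window (A).} Choose $U$ with $\chi(U)\ge1-\eta/2$. For $u\ge U$ we have $\chi(u)-T/M\ge\eta/2$. For $u_1+\eta\le u\le U$ we have $T/M=1/\lambda+o(1)$, while $\chi(u)\ge\chi(u_1+\eta)>1/\lambda$. In both cases $\chi(u)-T/M\ge c_0$.

By the continuity and decay of $Q$ noted above, there is a $y$, bounded away from zero and infinity, with $Q-T/M\ge c_0/2$. Hence $\max W$ is bounded below by a positive constant. Since $W\le|\varphi|$, (A) follows.

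\medskip\noindent\textbf{Outside the window (B).} In each case $T/M-\chi(u)\ge c_0$. For $u\le u_1-\eta$ this follows from $\chi(u_1-\eta)<1/\lambda$, and otherwise from $\chi<1$. Thus $W\le-c_0y+o(1)$, and every equilibrium field is $o(1)$.

For the tapered ball, (\ref{eq:b3}) and $G'\le\chi$ give
\[
W\le-c_0y+C\left(|\varphi|^2+\nu^{-1/4}\ln\nu\right)|\varphi|^2 .
\]
For large $\nu$ this is negative for all nonzero $\varphi$ in a fixed neighborhood of the origin. The equilibrium field is therefore exactly zero.

\medskip\noindent\textbf{First-order onset (C).} As in Ref.~\cite{BCC}, we show that intermediate values of the order parameter are forbidden. Here $G'(u_1)\le1/\lambda<1/(1+c)$, so by (\ref{eq:tri}) the smallest maximizer $y_1$ of $Q(u_1,\cdot)$ is positive. Since $u_1+V(y_1)>0$, we can choose $0<y_-<y_+<y_1$ with
\begin{equation}
G'\big(u_1+V(y_+)\big)>G'\big(u_1+V(y_-)\big).
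\label{eq:slopes}
\end{equation}
For $|u-u_1|\le\eta$, with $\eta$ small and $\nu$ large, we have $Q-T/M\le-c_0$ on $[0,y_+]$. The argument for (B) shows that the maximizers of $W$ in this region are $o(1)$, and are zero for the tapered ball. Hence $P=\max\{P_-,P_+\}$, where $P_-$ and $P_+$ are the maxima in (\ref{eq:vdW}) over $y\le y_-$ and over $y\ge y_+$.

Along $T=T(u)$ we have $d(T/M)/du=O(1/\ln\nu)$. By (\ref{eq:density}), the slope of $P_+$ in $u$ is at least $G'(u+V(y_+))-o(1)$, and that of $P_-$ is at most $G'(u+V(y_-))+o(1)$. By (\ref{eq:slopes}), $P_+-P_-$ therefore increases with slope at least $c_0$. It is negative at $u_1-\eta$ by (B), and positive at $u_1+\eta$ by (A). Its unique zero defines $T_1$. There the energy per site, $\varepsilon\,dP/du$, jumps by at least $c_0\varepsilon$.

\medskip\noindent\textbf{Continuous edges (D).} If $1<\lambda\le1+c$, then (\ref{eq:tri}) gives $u_1=\ln[\lambda/(\lambda-1)]$, and $y=0$ is the only maximizer of $y[Q(u_1,y)-1/\lambda]$. At the upper edge $u\to\infty$, and the limit of $W$ is $V(y)-y$, again with the single maximizer $y=0$. Uniform convergence in (\ref{eq:Wlim}) proves (D).

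\subsection{Phases and scenarios}

The link density follows from (\ref{eq:density}), and it distinguishes the phases.

\noindent\textbf{Phases:}
\begin{itemize}
\item \textbf{Phase I:} no orientational order in the sense of (B), $T<T_c$, and $\rho=o(1)$.
\item \textbf{Phase II:} no orientational order, $T>T_c$, and $\rho=1-e^{-u}+o(1)$.
\item \textbf{Phase III:} $|\varphi|\ge c_0$ and $\rho=1-e^{-u-V}+o(1)$.
\end{itemize}

Phase III is entered directly from phase I when $u_1<0$. By (\ref{eq:u1}), this means $\lambda>\lambda_*$, where
\begin{equation}
\lambda_*=\frac1{\chi(0)}=\min_{y>0}\frac{y}{V(y)-1+e^{-V(y)}} .
\label{eq:lstar}
\end{equation}
By (\ref{eq:tri}), $\chi$ takes the value $1/(1+c)$ at a positive $u$, so $\lambda_*>1+c$. For the shell, evaluating (\ref{eq:lstar}) at $|\varphi|=5.5$ gives $7/5<\lambda_*<2.35$. Statements (A)--(D) thus yield the four scenarios of Table~\ref{tab:scen}.

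\begin{table}[h]
\centering
\caption{Equilibrium scenarios at large $\nu$. Scenarios 1, 2 and 3 are numbered as in Ref.~\cite{SV}; Scenario $2'$ is new. In the last three rows the window ends at $T_{up}=M(1+o(1))$.}
\label{tab:scen}
\begin{tabular}{|c|c|l|l|}
\hline
 & \textbf{Range of $\lambda$} & \textbf{Phases on heating} & \textbf{Onset of III}\\
\hline
1 & $\lambda<1$ & I $\to$ II & none\\
2 & $1<\lambda\le1+c$ & I $\to$ II $\to$ III $\to$ II & jump at most $o(1)$\\
$2'$ & $1+c<\lambda<\lambda_*$ & I $\to$ II $\to$ III $\to$ II & first order, $T_1>T_c$\\
3 & $\lambda>\lambda_*$ & I $\to$ III $\to$ II & first order, $T_1<T_c$\\
\hline
\end{tabular}
\end{table}

Two further results extend Scenario 3 beyond fixed $\lambda$ and large $\nu$.

\medskip\noindent\textbf{Fixed energies.} Keep $\varepsilon$ and $J<2\varepsilon$ fixed as $\nu\to\infty$. Then order appears discontinuously, and the ends of the window are
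\begin{equation}
T_1=(1+o(1))\,\frac{\varepsilon-J/2}{\ln\nu},\qquad T_{up}=(1+o(1))\,M .
\label{eq:fixed}
\end{equation}
Indeed, the proof of (B) for $T\ge(1+\eta)M$ is unchanged. The proof of (A) applies for $u\ge0$, because now $T/M\to0$ at bounded $u$. Below $T_0$ there is no order, by (\ref{eq:T0}).

It remains to treat $(1+\eta)T_0\le T<T_c$. For any $\eta'>0$, a fixed fraction of the weight of the star lies within $\eta'$ of a given unit vector. Hence $V_\nu\ge(1-\eta')|\varphi|-C$ in that direction. Take $|\varphi|=J/T$, and use $p(u,\varphi)\ge u+V_\nu-1$ and the row-sum bound $p(u,0)\le\ln2$. Then
\[
W\ge\ln\nu-\frac{\varepsilon-J/2+\eta'J}{T}-C',
\]
which tends to $+\infty$ if $\eta'$ is small enough. The onset lies below $T_c$, so it is discontinuous by Bound 1.

\medskip\noindent\textbf{A non-asymptotic criterion.} Let the star be any single isotropic shell, with $|d|=1$ and $w_d=1$, so that $M=J/3$. If
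\begin{equation}
\frac{2.55\,\varepsilon}{\ln\nu}\le M<\frac{2\varepsilon}{3},
\label{eq:explicit}
\end{equation}
then the ground state is defect-free and order appears discontinuously at some $T_1\in[T_0,T_c)$.

To see this, note that (\ref{eq:explicit}) forces $\nu>45$, and take the temperature at which $e^u=0.9$. The average of $e^{V_\nu}$ over the directions of $\varphi$ is exactly $\sinh|\varphi|/|\varphi|$. Hence some field with $|\varphi|=5.5$ has $e^{u+V_\nu}>20$. For this field, (\ref{eq:sandwich}), (\ref{eq:b1b}) and $T<T_c$ give
\[
W\ge G(\ln20)-\frac{\ln10-0.9}{45}-\frac{5.5^2}{6\times2.55}>2.045-0.032-1.978>0 .
\]
The claim now follows from Bound 1. The interval (\ref{eq:explicit}) is nonempty, for example, for the $48$ vectors obtained from $(1,2,3)/\sqrt{14}$ by permutations and sign changes.

\section{Mapping of the Results to Observables}\label{sec:obs}

In the picture of Ref.~\cite{SV}, a glass is obtained by quenching from phase III, preferably across a first-order transition. The results above change the conditions under which this is possible.

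\paragraph{Glass-forming criterion}
The condition for Scenario 3 is $M\ln\nu/\varepsilon>\lambda_*$. The coordination number enters through the entropy of a link, $\ln\nu$. Inequality (\ref{eq:SVcrit}) is not sufficient: at large $\nu$ it holds for every fixed $\lambda>0$, including the whole of Scenario 1.

\paragraph{Admissible parameters}
Since $\sigma^2\le1/3$, condition (\ref{eq:stab}) implies $M<2\varepsilon/3$. This is compatible with (\ref{eq:SVcrit}) only for $\nu>6e$. The estimates for Cu, Zr and Cu--Zr in Ref.~\cite{SV} use $\nu=12$ and $M/\varepsilon>2$, and so describe a lattice model whose ground state is filled with lines. The potential (\ref{eq:SV}) hides this because $\ln(1+y)$ grows logarithmically in $|\varphi|$, whereas $V_\nu$ grows linearly.

\paragraph{Upper quenching temperature}
The window ends at $M$ rather than $M\nu/4$. This difference is not an effect of fluctuations. The potential (\ref{eq:SV}) corresponds to a single factor in (\ref{eq:prod}), and $\chi<1$ shows that its global minimum is also unordered for $T\ge M$. The larger value comes from a double root of the mean-field equation at which $\varphi^2$ is negative.

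\paragraph{Width of the window}
At fixed $\lambda$ we have $T_{up}/T_1\to\lambda$, where $T_1$ is the onset temperature. The ratio of two transition temperatures therefore identifies the scenario without knowledge of $\varepsilon$ or $M$. For the shell, the onset is first order once this ratio exceeds $7/5$. In Scenario 2 the link density at the onset tends to $T_1/T_{up}$. At fixed energies, (\ref{eq:fixed}) shows that the ratio grows only as $\ln\nu$.

\section{Conclusion}\label{sec:concl}

We have studied the defect-line model of structural glasses without the small-field expansion and without a mean-field approximation for the lines. The results are as follows:
\begin{enumerate}
\item The variational formula (\ref{eq:vdW}) is exact in the van der Waals limit for every star, and it identifies the field with the density of uncompensated defects.
\item The model does order on heating. At large $\nu$, the thresholds $1$, $1+c$ and $\lambda_*$ for $M\ln\nu/\varepsilon$ separate four scenarios.
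\item In Scenarios $2'$ and 3 the onset is a sharp first-order transition at finite $\nu$. For a single shell, (\ref{eq:explicit}) is an explicit sufficient condition for a discontinuous onset below $T_c$.
\item Orientational order ends at $T_{up}\simeq M$.
\end{enumerate}

The scope of these statements is limited in three ways. Sharp transitions are proved after the limit $\ell\to\infty$; at finite range we control only the free energy and the coarse-grained defect density. For stars with equal weights, the order parameter in phase II is shown to be $o(1)$ rather than exactly zero. Finally, the I--II boundary and the continuous edges of the window are located only asymptotically, and their order at finite $\nu$ is not determined.

We have not addressed the kinetics or the Vogel--Fulcher--Tammann law. The equilibrium states found here specify the initial conditions from which a study of quenching in this model should start.

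\begin{thebibliography}{99}
\bibitem{AG} G.~Adam, J.~H.~Gibbs, J. Chem. Phys. 43 (1965) 139.
\bibitem{KTW} T.~R.~Kirkpatrick, D.~Thirumalai, P.~G.~Wolynes, Phys. Rev. A 40 (1989) 1045.
\bibitem{Rivier} N.~Rivier, Disclination lines in glasses, Phil. Mag. A 40 (1979) 859.
\bibitem{Nelson} D.~R.~Nelson, Order, frustration, and defects in liquids and glasses, Phys. Rev. B 28 (1983) 5515.
\bibitem{Vasin} M.~G.~Vasin, Glass transition as a topological phase transition, Phys. Rev. E 106 (2022) 044124.
\bibitem{BFK} M.~Baggioli, M.~L.~Falk, W.~Kob, Topological defects in amorphous solids, arXiv:2604.07061.
\bibitem{GHA} C.~Gorham Holden, A.~F.~Ali, A two-field Gibbs theory of quaternionic orientational order and defect condensation in glass formation, arXiv:2612.32590.
\bibitem{SV} L.~Son, M.~Vasin, Statistical gauge theory of structural glasses: equilibrium scenarios and glass-forming ability, arXiv:2607.28786.
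\bibitem{FM} Y.~V.~Fyodorov, S.~Muirhead, The band structure of a model of spatial random permutation, arXiv:1807.05910.
\bibitem{KTWu} A.~Klippel, L.~Taggi, W.~Wu, Dimer model and random lattice permutations with general weights, arXiv:2609.29671.
\bibitem{Fed} P.~Federbush, Tilings with very elastic dimers, arXiv:1003.0594.
\bibitem{KW} R.~Kenyon, C.~Wolfram, The multinomial dimer model, arXiv:2506.12171.
\bibitem{MN} M.~Marcus, M.~Newman, Inequalities for the permanent function, Ann. Math. 75 (1962) 47.
\bibitem{Sch} A.~Schrijver, Counting 1-factors in regular bipartite graphs, J. Combin. Theory B 72 (1998) 122.
\bibitem{Gur} L.~Gurvits, Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation, arXiv:1106.2844.
\bibitem{HL} O.~J.~Heilmann, E.~H.~Lieb, Theory of monomer-dimer systems, Commun. Math. Phys. 25 (1972) 190.
\bibitem{LP} J.~L.~Lebowitz, O.~Penrose, Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition, J. Math. Phys. 7 (1966) 98.
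\bibitem{Csi} P.~Csikv\'ari, Matchings in vertex-transitive bipartite graphs, arXiv:1407.5409.
\bibitem{MS} O.~A.~McBryan, T.~Spencer, On the decay of correlations in $SO(n)$-symmetric ferromagnets, Commun. Math. Phys. 53 (1977) 299.
\bibitem{BCC} M.~Biskup, L.~Chayes, N.~Crawford, Mean-field driven first-order phase transitions in systems with long-range interactions, arXiv:math-ph/0501067.
\end{thebibliography}

\end{document}
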